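\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{{\rm d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\essinf}{\mathop{\operatorname{ess\,inf}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{frontmatter}
\title{The Monte Carlo Complexity of Dynamic Concave Utilities and Convex BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic concave utility of a path-dependent, possibly unbounded Lipschitz endowment solves a backward stochastic differential equation (BSDE) with a convex generator. We determine how many evaluations of the endowment a randomized algorithm needs to compute the initial value within $\eps$. This number is polynomial in $1/\eps$ for every Lipschitz constant if and only if the generator has a locally H\"older continuous gradient. If the generator has a kink in the relevant ball, it is $\exp(\Theta(\ln^2(1/\eps)/\ln\ln(1/\eps)))$. In particular, no Monte Carlo method solves at polynomial cost the BSDE with generator $|z|$ and a scalar Brownian motion. The upper bound comes from nested policy iteration. The lower bound comes from a recursive construction built on two laws whose characteristic functions agree near the origin.
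\end{abstract}

\begin{keyword}
Dynamic concave utility \sep Dynamic convex risk measure \sep Backward stochastic differential equation \sep Monte Carlo method \sep Lower complexity bound.
\MSC[2020] 60H10, 65C05, 65Y20, 91G70
\end{keyword}
\end{frontmatter}

\section{Introduction}

A dynamic concave utility values a random endowment at each earlier date in a monotone, translation invariant, concave and time consistent way. Up to a sign, it is a dynamic convex risk measure. In a Brownian filtration these utilities are described by BSDEs, and a main attraction of that description is that it offers a way to compute them. This paper determines what the computation costs.

Fix $T>0$ and an integer $d\geq1$. Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\R^d$ with $\omega_0=0$, under the supremum norm $\|\cdot\|$. Let $B$ be the coordinate process, $\p$ the Wiener measure and $(\F_t)$ the augmented filtration. Given a convex core function $f$, the utility of an endowment $\xi$ is
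\begin{equation}\label{eq:U}
U_t(\xi):=\essinf_{q\in\mathcal Q(\xi,f)}\E_{\Q^q}\Big[\xi+\int_t^Tf(q_s)\,\dif s\,\Big|\,\F_t\Big].
\end{equation}
Here $\mathcal Q(\xi,f)$ consists of the progressively measurable $q$ with $\int_0^T|q_s|^2\dif s<\infty$ for which the stochastic exponential of $\int q\cdot\dif B$ is the density process of a probability $\Q^q$, and $|\xi|+\int_0^Tf(q_s)\dif s$ is $\Q^q$-integrable. The associated BSDE is
\begin{equation}\label{eq:BSDE}
Y_t=\xi-\int_t^Tg(Z_s)\,\dif s+\int_t^TZ_s\cdot\dif B_s,\qquad g(z):=\sup_{q\in\R^d}(z\cdot q-f(q)).
\end{equation}

For bounded endowments, the link between \eqref{eq:U} and \eqref{eq:BSDE} was studied by Delbaen, Peng and Rosazza Gianin \cite{DPR} and by Delbaen, Hu and Bao \cite{DHB}. Drapeau et al.\ \cite{DKRT} treated unbounded endowments through minimal supersolutions. Fan, Hu and Tang \cite{FHT} introduced the set $\mathcal Q(\xi,f)$ and proved, in four growth regimes, that $U(\xi)=Y$ and that the infimum is attained. They single out as the crucial benefit of their theorem that the infinite-dimensional problem \eqref{eq:U} can then be handed to a Monte Carlo solver for BSDEs.

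Let us recall what such solvers achieve; see \cite{Survey} for a survey. For linear $g$, plain sampling reaches accuracy $\eps$ with $O(\eps^{-2})$ evaluations of a Lipschitz functional $\xi$, and the complexity of this case is studied in \cite{CDMR}. For Lipschitz $g$ and $\xi$, Zhang \cite{Zhang} proved a polynomial rate for time discretization. The conditional expectations in the scheme must then be approximated, and the methods of \cite{BT,GLW} do so through a Markov state of moderate dimension. Chaos expansions \cite{BL} allow general path dependence, but the number of coefficients grows like the number of dates raised to the order of the expansion. Multilevel Picard approximations \cite{HJK} have polynomial cost in both the dimension and $1/\eps$ for a class of semilinear heat equations with gradient-dependent Lipschitz nonlinearities, kinks included. They rely on the smoothing of the heat kernel, which is absent for path-dependent endowments.

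Two questions follow. Can the utility of every Lipschitz endowment be computed at a cost polynomial in $1/\eps$, as its expectation can? If not, for which core functions is this possible, and what is the cost for the others?

We answer both in Theorem \ref{thm:main}. Polynomial cost is possible exactly when $\nabla g$ exists and is locally H\"older continuous. When $g$ has a kink, the optimal number of evaluations of $\xi$ is
\begin{equation}\label{eq:rate}
\exp\Big(\Theta\Big(\frac{\ln^2(1/\eps)}{\ln\ln(1/\eps)}\Big)\Big).
\end{equation}
This covers every nonlinear coherent utility of the form \eqref{eq:U} with finite $g$, including the $\kappa$-ignorance model of Chen and Epstein \cite{CE}. Thus even the Lipschitz BSDEs of Pardoux and Peng \cite{PP}, with Lipschitz terminal functionals, admit no general solver of polynomial cost. The lower bound holds for all adaptive randomized algorithms and uses no complexity-theoretic hypothesis. We know of no earlier superpolynomial lower bound for this problem.

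Lower bounds for general Markov decision problems are usually proved by hiding a reward on a tiny set \cite{KMN}. That argument is unavailable here, because $U_0$ is Lipschitz on $L^2(\p)$ when $g$ is Lipschitz. Instead we encode one bit in the law of the frequencies of a random sine wave. The kink of $g$ detects the bit, although few noisy samples of the wave carry no information about it. Each sample is in turn a bit encoded in the same way. The use of matched priors against a nonsmooth functional goes back to Lepski, Nemirovski and Spokoiny \cite{LNS}. The multiplication of indistinguishability under composition is familiar from query complexity \cite{Sherstov,BIVW}. The upper bound uses policy iteration by simulation \cite{TG}, its interpretation as Newton's method \cite{PB}, and exponential weights in time as in \cite{KSS}.

Section 2 fixes the model of computation and collects facts on BSDEs. Section 3 states the main theorem, with examples and remarks. Section 4 proves it, starting with two auxiliary propositions.

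\section{Preliminaries}

Throughout the paper we make the following assumption.
\begin{itemize}
\item[(A)] The function $f:\R^d\to[0,+\infty]$ is convex and lower semi-continuous, vanishes at some point, and satisfies $f(q)/|q|\to\infty$ as $|q|\to\infty$.
\end{itemize}
Equivalently, $g$ is a finite convex function with $g(0)=0$. Its growth is unrestricted, so (A) includes all the core functions of \cite{FHT} that do not depend on $(\omega,t)$.

For $L>0$, let $\Lip_L$ be the set of $\xi:\Omega\to\R$ such that $|\xi(\omega)-\xi(\omega')|\leq L\|\omega-\omega'\|$. An \emph{algorithm with $n$ evaluations} chooses paths $\omega^1,\dots,\omega^n\in\Omega$ one after another, observes each $\xi(\omega^j)$, and returns a real number. Each choice, and the output, is a measurable function of a random seed and the earlier observations. The algorithm knows $f$, and all other operations are free. We write $n_L(\eps)$ for the least $n$ such that some algorithm with $n$ evaluations, for every $\xi\in\Lip_L$, returns a number within $\eps$ of $U_0(\xi)$ with probability at least $2/3$.

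The smoothness of $g$ on the ball of radius $R\geq0$ is measured by
\begin{equation}\label{eq:rho}
\rho_R(\delta):=\max_{|z|\leq R,\ |y|\leq\delta}\frac{g(z+y)+g(z-y)-2g(z)}{\delta},\qquad
D_R(s):=\ln s+\ln^+\frac1{\rho_R(e^{-s})},
\end{equation}
for $\delta>0$ and $s\geq e$, with $D_R(s)=\infty$ if $\rho_R(e^{-s})=0$. By convexity both functions are nondecreasing. Moreover,
\begin{equation}\label{eq:grad}
|q-q'|\leq2\rho_R(2\delta)\quad\text{if } |z|\leq R,\ |z-z'|\leq\delta,\ q\in\partial g(z),\ q'\in\partial g(z').
\end{equation}
Indeed, for a unit vector $u$ and $y:=z'-z+\delta u$, the subgradient inequalities give
$$
\delta(q'-q)\cdot u\leq g(z+y)-g(z)-q\cdot y\leq g(z+y)+g(z-y)-2g(z)\leq2\delta\rho_R(2\delta).
$$

Fix $L$. Let $\sq(z)$ be the element of $\partial g(z)$ of least norm, so that $f(\sq(z))=\sq(z)\cdot z-g(z)$. Let $M\geq1$ bound $|\sq|$ on $\{|z|\leq L\}$. The convex function
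$$
g_L(z):=\sup_{|z'|\leq L}\big(g(z')+\sq(z')\cdot(z-z')\big)
$$
is $M$-Lipschitz and equals $g$ on that ball. Below, $C$ denotes a constant that depends only on $(g,L,d,T)$ and may change from line to line.

A \emph{mesh} is a number $h=2^{-j}T$ with $j\in\mathbb N$, and its grid is $t_i=ih$. For a square-integrable process $H$, put
$$
\bar H_s:=\frac1h\E\Big[\int_{t_i}^{t_{i+1}}H_r\,\dif r\,\Big|\,\F_{t_i}\Big],\qquad s\in[t_i,t_{i+1}).
$$
This is the orthogonal projection of $H$ onto the adapted step processes on the grid.

The next proposition is essentially known. See \cite{CN} for the bound on $Z$ and \cite{Zhang} for its regularity in time. We include a proof of the conditional form that we need.

\begin{pro}\label{pro:lip}
For $\xi\in\Lip_L$, the square-integrable solution $(Y,Z)$ of \eqref{eq:BSDE} with generator $g_L$ satisfies $|Z|\leq L$. Hence it solves \eqref{eq:BSDE} with generator $g$. Moreover $U(\xi)=Y$, and for every mesh $h$ and grid time $t_i$,
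\begin{equation}\label{eq:reg}
\E\Big[\int_{t_i}^T|Z_s-\bar Z_s|^2\,\dif s\,\Big|\,\F_{t_i}\Big]\leq C\sqrt h.
\end{equation}
\end{pro}

\begin{proof}
The bounds $|Z|\leq L$ and \eqref{eq:reg} pass to $L^2$-limits. By interpolation of the path, mollification and the stability of Lipschitz BSDEs, it suffices to prove them for a smooth $M$-Lipschitz generator $\tilde g$ and for $\xi=\varphi(B_{r_1},\dots,B_{r_k})$, with $\varphi$ smooth and $\sum_j|\nabla_j\varphi|\leq L$. In that case, by \cite[Proposition 5.3]{EPQ}, the Malliavin derivative of $(Y,Z)$ solves the linearized BSDE, and $-Z_t$ is the derivative of $Y_t$ at time $t$. Therefore
$$
Z_t=-\E_\Q\Big[\sum_{j:\,r_j>t}\nabla_j\varphi(B_{r_1},\dots,B_{r_k})\,\Big|\,\F_t\Big],\qquad \Q:=\Q^{\nabla\tilde g(Z)}.
$$
Thus $|Z|\leq L$, and each coordinate of $Z$ is a difference of two $\Q$-supermartingales with values in $[0,L]$.

For such a supermartingale $X$, the identity $(\Delta X)^2=\Delta(X^2)-2X\Delta X$ shows that the squared increments along any partition of $[t_i,T]$ have total conditional $\Q$-mean at most $3L^2$. Use the partition formed by the points $t_j$ and $t_j+u$, and integrate over $u\in(0,h)$. It follows that $\Xi:=\sum_{j\geq i}\int_{t_j}^{t_{j+1}}|Z_s-Z_{t_j}|^2\dif s$ satisfies $\E_\Q[\Xi|\F_{t_i}]\leq Ch$. Since $\Xi\leq4L^2T$ and the drift of $\Q$ is bounded by $M$, the Cauchy--Schwarz inequality gives $\E[\Xi|\F_{t_i}]\leq C\sqrt h$. The projection property of $\bar Z$ yields \eqref{eq:reg}.

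Finally, for $q\in\mathcal Q(\xi,f)$ and $B^q:=B-\int q\,\dif s$,
\begin{equation}\label{eq:verif}
\xi+\int_t^Tf(q_s)\,\dif s=Y_t+\int_t^T\big(g(Z_s)-q_s\cdot Z_s+f(q_s)\big)\dif s-\int_t^TZ_s\cdot\dif B^q_s.
\end{equation}
The stochastic integral is a $\Q^q$-martingale increment. The middle integrand is nonnegative and vanishes for the bounded control $q=\sq(Z)$. Hence $U(\xi)=Y$.
\end{proof}

We also need estimates on short intervals. Let $\beta$ be a scalar Brownian motion, and let $G:\R\to\R$ be $M$-Lipschitz with $G(0)=0$. For $\tau\leq T$ and a square-integrable functional $\eta$ of $(\beta_s)_{s\leq\tau}$, define $(y,\zeta)$ and $\zeta^0$ by
$$
y_t=\eta-\int_t^\tau G(\zeta_s)\,\dif s+\int_t^\tau\zeta_s\,\dif\beta_s,\qquad \eta=\E\eta-\int_0^\tau\zeta^0_s\,\dif\beta_s.
$$
Put $\ecal_\tau(\eta):=y_0$. By uniqueness and comparison, $\ecal_\tau(\eta+c)=\ecal_\tau(\eta)+c$ and $|\ecal_\tau(\eta)|\leq\|\eta\|_\infty$.

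\begin{pro}\label{pro:short}
With a constant depending only on $(M,T)$,
\begin{gather}
|\ecal_\tau(\eta)-\ecal_\tau(\eta')|\leq C\|\eta-\eta'\|_2,\label{eq:a}\\
\|y_t-\E[\eta|\F_t]\|_2\leq C\sqrt{\tau-t}\,\|\eta\|_2,\label{eq:b}\\
\Big|\ecal_\tau(\eta)-\E\eta+\E\int_0^\tau G(\zeta^0_s)\,\dif s\Big|\leq C\tau\|\eta\|_2.\label{eq:c}
\end{gather}
\end{pro}

\begin{proof}
The standard $L^2$ estimates \cite{EPQ} give \eqref{eq:a} and $\|\zeta\|_{L^2(\dif t\times\dif\p)}\leq C\|\eta\|_2$. Hence $\|\int_t^\tau G(\zeta_s)\dif s\|_2\leq C\sqrt{\tau-t}\,\|\eta\|_2$, which proves \eqref{eq:b}. The variable $\int_0^\tau(\zeta-\zeta^0)\dif\beta$ equals $\int_0^\tau G(\zeta)\dif s$ minus its mean. So $\|\zeta-\zeta^0\|_{L^2(\dif t\times\dif\p)}\leq C\sqrt\tau\|\eta\|_2$. The left side of \eqref{eq:c} is at most $M\E\int_0^\tau|\zeta-\zeta^0|\dif s$, and \eqref{eq:c} follows.
\end{proof}

\section{Main result}

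\subsection{Statement of the main result}

\begin{thm}\label{thm:main}
Assume (A), let $L>0$, and write $S:=\ln(1/\eps)$.
\begin{itemize}
\item[(i)] For all sufficiently small $\eps$,
$$
\ln n_L(\eps)\leq C\Big(S+\int_e^S\frac{s\,\dif s}{D_L(s)}\Big).
$$
In particular, $\ln n_L(\eps)\leq CS^2/\ln S$ for every core function.
\item[(ii)] For each $R\in[0,L)$ and all sufficiently small $\eps$,
$$
\ln n_L(\eps)\geq\frac S{17}\Big\lfloor\frac S{400\,D_R(S)}\Big\rfloor.
$$
\item[(iii)] If $g$ is not differentiable at some $z$ with $|z|<L$, there is $c>0$ such that, for all sufficiently small $\eps$,
$$
c\,\frac{\ln^2(1/\eps)}{\ln\ln(1/\eps)}\leq\ln n_L(\eps)\leq C\,\frac{\ln^2(1/\eps)}{\ln\ln(1/\eps)}.
$$
\item[(iv)] The number $n_L(\eps)$ is bounded by a power of $1/\eps$ as $\eps\to0$, for every $L>0$, if and only if $g$ is differentiable and $\nabla g$ is H\"older continuous on every ball. The power may depend on $L$, and the H\"older exponent on the ball.
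\end{itemize}
\end{thm}

Table 1 shows three typical cases.

\begin{table}[ht]
\centering
\caption{Smoothness of the generator and cost of the utility, with $S=\ln(1/\eps)$}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Generator & $\ln n_L(\eps)$ & Part of Theorem \ref{thm:main}\\ \hline
H\"older gradient & $O(S)$ & (iv)\\ \hline
gradient with modulus $\exp(-|\ln\delta|^\alpha)$, $0<\alpha<1$ & $\Theta(S^{2-\alpha})$ & (i), (ii)\\ \hline
a kink & $\Theta(S^2/\ln S)$ & (iii)\\ \hline
\end{tabular}
\end{table}

\subsection{Examples and remarks}

\begin{ex}
Recall that $g$ has a kink at $z$ exactly when $q\mapsto f(q)-z\cdot q$ has more than one minimizer.
\begin{itemize}
\item[(i)] Let $f$ be $0$ on a compact convex set with more than one point and $+\infty$ outside it. Then $U$ is coherent and $g$ has a kink at $0$. The cost is \eqref{eq:rate} for every $L>0$. The simplest instance is $d=1$ and $U_0(\xi)=\inf_{|q|\leq1}\E_{\Q^q}[\xi]$, for which $g(z)=|z|$.
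\item[(ii)] The core functions $|q|^2/2$, $|q|^4/4$ and $e^{|q|}-1$ give polynomial cost. So does $|q|^2/2$ restricted to a ball. These are taken from \cite[Example 3.3]{FHT} and represent the four growth regimes of that paper.
\item[(iii)] The last core function of \cite[Example 3.3]{FHT} is $+\infty$ for $q<0$, $q/2$ on $[0,2]$ and $q^2/4$ for $q>2$. Its generator has a kink at $1/2$, so the cost is \eqref{eq:rate} when $L>1/2$.
\item[(iv)] Let $d=1$ and $0<\alpha<1$. Suppose that $g'(z)={\rm sgn}(z)\exp(-|\ln|z||^\alpha)$ near $0$, and that $g$ is smooth away from $0$. Then $D_0(s)$ and $D_L(s)$ are both of order $s^\alpha$. This gives the middle row of Table 1.
\end{itemize}
\end{ex}

\begin{rmk}
We comment on the scope of Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] Pathwise derivatives do not help. The proof of (ii) remains valid if each evaluation reveals $\xi$ on a sufficiently small neighbourhood of the chosen path.
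\item[(ii)] The endowments in that proof depend on the path at no more than $\eps^{-1/7}$ dates $r_j$. They are therefore functions of the degenerate Markov process $(B_{t\wedge r_j})_j$ at time $T$. Consequently, bounds that are polynomial in the dimension and $1/\eps$, as in \cite{HJK}, cannot extend to all degenerate diffusions with time-dependent coefficients.
\item[(iii)] The upper bound does not rely on free operations. Evaluating $\xi$ on the linear interpolation of the path with a mesh of order $\eps^3$ preserves $\Lip_L$ and changes $U_0(\xi)$ by $o(\eps)$. The algorithm then needs only Gaussian vectors, arithmetic, and values of $g$ and $\sq$. The number of these operations obeys the bound in (i).
\item[(iv)] The theorem concerns the worst case over $\Lip_L$, when $\xi$ is accessed through evaluations. A particular endowment with a known low-dimensional structure may be much easier. We do not determine the best constants in (iii) or the best power in (iv).
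\end{itemize}
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Two auxiliary propositions}

The first proposition describes one step of the algorithm. A \emph{strategy} of mesh $h$ and cost $c$ is a randomized procedure of the following kind. It receives a grid time $t_i$ and a path up to $t_i$, evaluates $\xi$ at most $c$ times, and returns a vector $\hat z$ with $|\hat z|\leq L$. Each call uses a fresh seed.

A \emph{rollout} from $t_i$ continues a given path as a Brownian motion with drift. At each grid time it calls the strategy, and it applies the drift $\sq(\hat z)$ until the next one. It returns the value of $\xi$ on the completed path plus $\int_{t_i}^Tf(\sq(\hat z_s))\dif s$. Let $V_i$ be the mean of this return. It is a function of the path up to $t_i$, and $V_{T/h}=\xi$. Put $W_i:=V_i-Y_{t_i}$.

To analyse a strategy, enlarge the Wiener space by one independent seed for each grid time, and call the strategy along $B$. This gives a step process $\hat z$. It is adapted to the filtration $(\G_t)$ generated by $B$ and the seeds used so far. Let $\G_{t_i-}$ be $\G_{t_i}$ without the seed of time $t_i$. By Girsanov's theorem, rollouts are described by the measure $\Q$ with drift $\sq(\hat z)$. Identity \eqref{eq:verif} gives
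\begin{equation}\label{eq:regret}
W_i=\E_\Q\Big[\int_{t_i}^T\big(g(Z_s)-g(\hat z_s)-\sq(\hat z_s)\cdot(Z_s-\hat z_s)\big)\dif s\,\Big|\,\G_{t_i-}\Big].
\end{equation}
The integrand lies in $[0,4ML]$. We call the strategy \emph{$(\delta,\lambda)$-accurate} if $W_i\leq\delta e^{-\lambda t_i}$ almost surely, for all $i$ and all $\xi\in\Lip_L$.

\begin{pro}\label{pro:improve}
There is a constant $C_1=C_1(g,L,d,T)$ with the following property. Let $\delta,\lambda>0$, and suppose that a $(\delta,\lambda)$-accurate strategy of mesh $h\leq1$ and cost $c$ is given. Let $h'\leq h$ be a mesh and $m\geq1$ an integer such that
\begin{equation}\label{eq:cond}
\sqrt h+\frac1{mh'}\leq\delta^2e^{-2\lambda T}.
\end{equation}
Then there is a $(\delta',\lambda)$-accurate strategy of mesh $h'$ and cost at most $1+m(1+cT/h)$, where
$$
\delta':=C_1\lambda^{-1/2}\rho_L\big(1\wedge\delta\sqrt\lambda\big)\,\delta.
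$$
\end{pro}

\begin{proof}
\emph{Step 1: the old strategy gives an approximation of $Z$.} Define $Z^*$ on each interval $[t_i,t_{i+1})$ of the old grid by
$$
V_{i+1}=\E[V_{i+1}|\F_{t_i}]-\int_{t_i}^{t_{i+1}}Z^*_s\cdot\dif B_s.
$$
We claim that
\begin{equation}\label{eq:Zstar}
\E\Big[\int_t^T|Z^*_s-Z_s|^2\,\dif s\,\Big|\,\F_t\Big]\leq C(\delta^2e^{-2\lambda t}+h),\qquad t\in[0,T].
\end{equation}
Write $\E_j:=\E[\,\cdot\,|\F_{t_j}]$, and let $v_j$ be the conditional variance of $W_{j+1}$ given $\F_{t_j}$. By \eqref{eq:regret}, $W_j\geq\E_j[\Gamma_jW_{j+1}]$, where $\Gamma_j$ is the Girsanov factor over $[t_j,t_{j+1}]$. This factor has conditional mean $1$ and conditional variance at most $Ch$. Thus $\E_jW_{j+1}\leq W_j+C\sqrt{hv_j}$.

Fix $i$ and put $\delta_i:=\delta e^{-\lambda t_i}$. For $j\geq i$, the variable $X_j:=\delta_i-W_j$ lies in $[0,\delta_i]$, and
$$
\E_jX_{j+1}^2=v_j+(\E_jX_{j+1})^2\geq v_j+X_j^2-C\delta_i\sqrt{hv_j}\geq X_j^2+\tfrac12v_j-C\delta_i^2h.
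$$
Summation gives $\E_i\sum_{j\geq i}v_j\leq C\delta_i^2$. On $[t_j,t_{j+1})$, the process $Z-Z^*$ is the martingale integrand of $W_{j+1}+\int_{t_j}^{t_{j+1}}g(Z_s)\dif s$, and the last integral is bounded by $Ch$. This bounds the contribution to \eqref{eq:Zstar} of the complete intervals after $t$. The interval containing $t$ contributes at most $2\delta^2e^{-2\lambda t}+Ch^2$. The claim follows.

\emph{Step 2: the new strategy.} Let $r\in[t_i,t_{i+1})$ be a time of the new grid, and let a path $\omega$ up to $r$ be given. Continue it as a Brownian motion without drift until $t_{i+1}$, and from there by a rollout of the old strategy, with return $J$. Form the vector
$$
-\big(J-\xi(\omega_{\cdot\wedge r})\big)\frac{B_{r+h'}-B_r}{h'}.
$$
Its mean is $\bar Z^*_r$, where the bar refers to the new grid. Since $\xi$ is Lipschitz and the drift and running cost are bounded, the first factor has fourth moment at most $C$. So the vector has second moment at most $C/h'$. The new strategy averages $m$ independent copies and projects the average onto $\{|z|\leq L\}$. Its cost is as stated.

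\emph{Step 3: its accuracy.} From now on $\hat z$, $\G$ and $\Q$ refer to the new strategy. Put $H:=|Z-\hat z|\leq2L$. Projection onto the ball does not increase the distance to $Z$. The remaining error is the sum of $Z-\bar Z$, $\bar Z-\bar Z^*$ and the sampling error. By \eqref{eq:reg}, \eqref{eq:Zstar} and \eqref{eq:cond},
$$
\E\Big[\int_t^TH_s^2\,\dif s\,\Big|\,\G_t\Big]\leq4L^2h'+C\Big(\sqrt{h'}+\delta^2e^{-2\lambda t}+h+\frac1{mh'}\Big)\leq C\delta^2e^{-2\lambda t}.
$$
Here $4L^2h'$ accounts for the interval containing $t$. The identity $(\int_t^TH_s^2\dif s)^2=2\int_t^TH_s^2\int_s^TH_r^2\,\dif r\,\dif s$ now bounds the conditional second moment of $\int_t^TH_s^2\dif s$ by $C\delta^4e^{-4\lambda t}$. As the drift of $\Q$ is bounded by $M$, the Cauchy--Schwarz inequality gives the first of the bounds
\begin{equation}\label{eq:H}
\E_\Q\Big[\int_t^TH_s^2\,\dif s\,\Big|\,\G_t\Big]\leq C\delta^2e^{-2\lambda t},\qquad
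\E_\Q\Big[\int_t^TH_s\,\dif s\,\Big|\,\G_t\Big]\leq\frac{C\delta e^{-\lambda t}}{\sqrt\lambda}.
\end{equation}
For the second, split $[t,T]$ into intervals of length at most $1/\lambda$ at the points $t+j/\lambda$. Apply the Cauchy--Schwarz inequality and the first bound on each, and sum the geometric series.

Let $a:=1\wedge\delta\sqrt\lambda$. Divide the segment from $\hat z$ to $Z$ into at most $1+2H/a$ pieces of length at most $a/2$, and use \eqref{eq:grad} on each. The integrand of \eqref{eq:regret} is then at most
$$
H\,|\sq(Z)-\sq(\hat z)|\leq2\rho_L(a)\,(H+2H^2/a).
$$
If $a=\delta\sqrt\lambda$, both bounds in \eqref{eq:H} together give the result. If $a=1$, use $H^2\leq2LH$ and the second bound.
\end{proof}

The second proposition provides the laws used in the lower bound.

\begin{pro}\label{pro:laws}
There is an absolute constant $c_0>0$ with the following property. For each $p\in(0,1)$, there are $b>0$ and probability measures $\nu_+,\nu_-$ on $\R$ whose characteristic functions agree on $[-b,b]$, and such that
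$$
\int u^2\,\nu_\pm(\dif u)\leq\tfrac12,\qquad \nu_+(\{1\})\geq c_0,\qquad \nu_-(\R\setminus\{0\})\leq p.
$$
\end{pro}

\begin{proof}
Fix a real Schwartz function $k$ whose Fourier transform $\hat k$ equals $1$ on $[-1,1]$. For $b\in(0,1]$, put $k_b(u):=bk(bu)$ and
$$
r_b(u):=k_b(u+1)+k_b(u-1)-2k_b(u)=\int_{-1}^1(1-|v|)\,k_b''(u+v)\,\dif v.
$$
Then $\int r_b=0$ and $\int|r_b|\leq b^2\|k''\|_1$. Also $\int(1+u^2)|r_b(u)|\dif u\leq C_0$, with $C_0$ independent of $b$. Put $c_0:=1/(4+2C_0)$, and write $\delta_u$ for the unit mass at $u$. Add atoms at $0$ to the measures
$$
c_0\big(\delta_1+\delta_{-1}+r_b^-(u)\,\dif u\big)\qquad\text{and}\qquad c_0\,r_b^+(u)\,\dif u
$$
to obtain probability measures $\nu_+$ and $\nu_-$, respectively. Their difference is $c_0(\delta_1+\delta_{-1}-2\delta_0-r_b(u)\dif u)$. Its Fourier transform at $v$ is $2c_0(\cos v-1)(1-\hat k(v/b))$, which vanishes for $|v|\leq b$. The other properties hold when $b$ is small enough.
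\end{proof}

\subsection{Proof of Assertion (i) of Theorem \ref{thm:main}}

For large $s$, let $h(s)$ be the largest mesh not exceeding $e^{-11s}$. Say that a strategy has \emph{level $s$} if its mesh is $h(s)$ and $W_i\leq e^{-s}$ for all $i$ and all $\xi\in\Lip_L$. We apply Proposition \ref{pro:improve} with
$$
\lambda:=\frac s{2T},\qquad h':=h(2s),\qquad m:=\lceil e^{6s}/h'\rceil.
$$
Fix $s_0\geq8e$ so large that the following three statements hold for all $s\geq s_0$.
\begin{itemize}
\item[(a)] Condition \eqref{eq:cond} holds whenever $h\in\{h(s),h(2s)\}$ and $\delta\geq e^{-2s}$. Indeed, its left side is at most $2e^{-11s/2}$ and its right side is at least $e^{-5s}$.
\item[(b)] We have $\delta'\leq\delta/2$ for every $\delta$, because $C_1\lambda^{-1/2}\rho_L(1)\leq1/2$.
\item[(c)] If $\delta\leq e^{-s/2}$, then $\delta\sqrt\lambda\leq e^{-s/4}$, and
$$
\delta'/\delta\leq C_1\sqrt{2T/s}\;\rho_L(e^{-s/4})\leq\exp\big(-D_L(s/4)/3\big).
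$$
\end{itemize}

Start with $s=s_0$ and the strategy $\hat z=0$ of mesh $h(s_0)$. It is $(4MLTe^{\lambda T},\lambda)$-accurate. By (a) and (b), finitely many improvements give a strategy of level $2s_0$, whose cost does not depend on $\eps$.

Now take a strategy of level $s\geq s_0$. It is $(e^{-s/2},\lambda)$-accurate. Improve it until $\delta\leq e^{-2s}$. By (a) and (c), this takes at most $1+5s/D_L(s/4)$ steps, and the result has level $2s$. Each step multiplies one plus the cost by at most $e^{Cs}$. Since $D_L$ is nondecreasing, the logarithm of one plus the cost increases by at most
$$
C\Big(s+\frac{s^2}{D_L(s/4)}\Big)\leq C\Big(s+\int_{s/8}^{s/4}\frac{u\,\dif u}{D_L(u)}\Big).
$$
Double the level until it first exceeds $S+1$. Summing over these doublings, we obtain a strategy with $0\leq V_0-U_0(\xi)\leq\eps/2$ and mesh at least $e^{-CS}$, whose cost $c$ satisfies
$$
\ln(1+c)\leq C\Big(S+\int_e^S\frac{u\,\dif u}{D_L(u)}\Big).
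$$
A rollout from time $0$ has variance at most $C$ and uses at most $e^{CS}(1+c)$ evaluations. By Chebyshev's inequality, the average of $\lceil C\eps^{-2}\rceil$ rollouts is within $\eps/2$ of $V_0$ with probability at least $2/3$. This proves the first bound in (i). The second follows from $D_L(u)\geq\ln u$.\qed

\subsection{Proof of Assertion (ii) of Theorem \ref{thm:main}}

Throughout this proof, $\eps$ is below a threshold that depends only on $(g,L,R,d,T)$. Put
$$
K:=\Big\lfloor\frac S{400D_R(S)}\Big\rfloor,\quad \kappa:=e^{-D_R(S)},\quad \tau:=\kappa^4,\quad N:=\lceil\eps^{-1/8}\rceil,\quad \gamma:=\eps^{1/2}.
$$
Since $\Lip_L$ contains all constants, $n_L(\eps)\geq1$. So we may assume that $K\geq1$. Then
\begin{equation}\label{eq:par}
\eps^{1/400}\leq\kappa\leq\frac1S,\qquad \kappa\leq\rho_R(\eps),\qquad K\tau\leq T,\qquad \kappa^{6K}\geq\eps^{3/200},\qquad N^{-1/4}\leq\eps^{1/32}.
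\end{equation}
In particular, $\sqrt K\,N^{-1/4}=o(\kappa^{6K})$.

\medskip
\emph{Step 1: reduction to a scalar equation.} The maximum defining $\rho_R(\eps)$ is attained at some $(z_0,\eps\mathbf e)$ with $|z_0|\leq R$ and $|\mathbf e|=1$. Put
$$
\beta:=\mathbf e\cdot B,\qquad G(u):=g_L(z_0+u\mathbf e)-g(z_0),\qquad \psi(u):=G(u)+G(-u),
$$
and let $\ecal$ be defined by this $G$ as in Section 2. The function $\psi$ is even and convex, with $\psi(0)=0$. As $\eps\leq L-R$, we have $\psi(\eps)=\eps\rho_R(\eps)$. Hence
\begin{equation}\label{eq:psi}
\kappa u\leq\psi(u)\leq2Mu,\qquad u\geq\eps.
\end{equation}
Let $\eta\in\Lip_{L-R}$ be a functional of $\beta$, with scalar solution $(y,\zeta)$ on $[0,T]$. The pair
$$
\big(y_t-z_0\cdot B_t-g(z_0)(T-t),\ z_0+\zeta_t\mathbf e\big)
$$
solves \eqref{eq:BSDE} with generator $g_L$ and terminal value $\eta-z_0\cdot B_T\in\Lip_L$. By Proposition \ref{pro:lip},
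\begin{equation}\label{eq:reduce}
U_0(\eta-z_0\cdot B_T)=\ecal_T(\eta)-g(z_0)T.
\end{equation}

Let $\beta^{(i)}$ be the increment of $\beta$ over $[(i-1)\tau/N,i\tau/N]$, and let $X_i\in\{\pm1\}$ be its sign. A \emph{table of depth $k$} is a function $F:\{\pm1\}^{kN}\to\{\pm\gamma\}$. Its value is
$$
\val(F):=\ecal_{k\tau}\big(F(X_1,\dots,X_{kN})\big)\in[-\gamma,\gamma].
$$
A table of depth $k+1$ has subtables $F(x,\cdot)$ of depth $k$, indexed by $x\in\{\pm1\}^N$. Write $X:=(X_1,\dots,X_N)$. Uniqueness for the BSDE and the stationary independent increments of $\beta$ give
\begin{equation}\label{eq:dpp}
\val(F)=\ecal_\tau(v(X)),\qquad v(x):=\val(F(x,\cdot)).
\end{equation}

\medskip
\emph{Step 2: the generator detects the law of the frequencies.} Call $a\geq\eps$ a \emph{good scale} if $\psi(u)\leq\psi(a)(u/a)^{3/2}$ for all $u\geq a$. Together with convexity, this implies
\begin{equation}\label{eq:good}
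\psi(au)\leq\psi(a)(u+u^{3/2}),\qquad u\geq0.
\end{equation}
For every $a_0\geq\eps$, there is a good scale in $[a_0,(2M/\kappa)^2a_0]$. Indeed, take a maximizer $a$ of $\psi(u)u^{-3/2}$ on $[a_0,\infty)$. By \eqref{eq:psi}, it exists and satisfies $\kappa a_0^{-1/2}\leq2Ma^{-1/2}$.

Let $\nu_\pm$ and $b$ come from Proposition \ref{pro:laws}, for an absolute constant $p$ to be chosen below. Let $\phi$ be uniform on $[0,2\pi)$, and let $\theta_1,\dots,\theta_N$ all have law $\nu_+$ or all have law $\nu_-$. These variables are independent of each other and of $\beta$. We write $\E_\pm$ for the corresponding expectations. Define the random wave
$$
\Sigma(x):=\sin\Big(\phi+\frac1{\sqrt N}\sum_{i=1}^N\theta_ix_i\Big),\qquad x\in\{\pm1\}^N.
$$
The operator $\ecal_\tau$ is always applied with $(\phi,\theta)$ held fixed. We claim that there is an absolute constant $c_1>0$ such that, for every good scale $a$,
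\begin{equation}\label{eq:gap}
\E_-\big[\ecal_\tau(a\sqrt\tau\,\Sigma(X))\big]-\E_+\big[\ecal_\tau(a\sqrt\tau\,\Sigma(X))\big]\geq\frac{c_1}8\,\kappa\tau a.
\end{equation}

For a standard Brownian motion $\tilde\beta$, we have
$$
{\rm sgn}(\tilde\beta_1)=\int_0^1\chi_r\,\dif\tilde\beta_r,\qquad \chi_r:=\sqrt{\frac2{\pi(1-r)}}\exp\Big(-\frac{\tilde\beta_r^2}{2(1-r)}\Big).
$$
Thus $\E\int_0^1\chi_r^2\dif r=1$, and $\{\chi\geq8\}$ has positive $\dif r\times\dif\p$ measure. For fixed $(\phi,\theta)$, the $i$-th martingale difference of $\Sigma(X)$ is
$$
X_i\,\cos(\phi_i)\,\sin\frac{\theta_i}{\sqrt N}\prod_{j>i}\cos\frac{\theta_j}{\sqrt N},\qquad \phi_i:=\phi+\frac1{\sqrt N}\sum_{j<i}\theta_jX_j.
$$
Let $\zeta^0$ be the integrand of $a\sqrt\tau\,\Sigma(X)$, as in Proposition \ref{pro:short}. At time $(i-1+r)\tau/N$, with $r\in(0,1)$, Brownian scaling gives $|\zeta^0|=a\Lambda$, where
$$
\Lambda=|\cos\phi_i|\cdot\Big|\sqrt N\sin\frac{\theta_i}{\sqrt N}\Big|\cdot\Big|\prod_{j>i}\cos\frac{\theta_j}{\sqrt N}\Big|\cdot\chi_r
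$$
and $\chi$ is built from the rescaled path on the $i$-th interval. Fix $i$ and take $r$ uniform on $(0,1)$. Since $\phi$ is uniform, the four factors are independent.

Under $\nu_+$, the first factor is at least $1/2$ with probability $2/3$. The second is at least $1/2$ with probability at least $c_0$. The third is at least $1/2$ on the event $\sum_{j>i}\theta_j^2\leq N$, which has probability at least $1/2$ by Markov's inequality. So $\Lambda\geq1$ with probability at least an absolute constant $c_1>0$, which does not depend on $p$. Hence $\E_+\psi(a\Lambda)\geq c_1\psi(a)$.

Under $\nu_-$, we have $\Lambda\leq|\theta_i|\chi_r$. So $\E_-\Lambda^2\leq1$, and $\Lambda\neq0$ with probability at most $p$. By \eqref{eq:good} and H\"older's inequality, $\E_-\psi(a\Lambda)\leq2p^{1/4}\psi(a)$. We choose $p$ so that $2p^{1/4}\leq c_1/2$. This also fixes $b$.

The shift $\phi\mapsto\phi+\pi$ changes the signs of $\Sigma$ and $\zeta^0$. Therefore $\E_\pm\Sigma(X)=0$ and $\E_\pm G(\zeta^0_s)=\frac12\E_\pm\psi(\zeta_s^0)$. By \eqref{eq:c} and \eqref{eq:psi}, the left side of \eqref{eq:gap} is at least
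$$
\frac{c_1}4\tau\psi(a)-C\tau^{3/2}a\geq\tau a\Big(\frac{c_1}4\kappa-C\kappa^2\Big).
$$
Since $\kappa\leq1/S$, this proves \eqref{eq:gap}.

\medskip
\emph{Step 3: independent noise is almost invisible.} Let $v(x)$, $x\in\{\pm1\}^N$, be independent random variables in $[-\gamma,\gamma]$, independent of $\beta$, with means $\tilde v(x)$. Then
\begin{equation}\label{eq:noise}
\E\big|\ecal_\tau(v(X))-\ecal_\tau(\tilde v(X))\big|\leq C\gamma N^{-1/4}.
\end{equation}
To see this, put $\ell:=\lceil\sqrt N\rceil$ and $t:=\tau(1-\ell/N)$. By \eqref{eq:b}, each of the two solutions at time $t$ is within $C\gamma N^{-1/4}$, in $L^2$, of the average of its terminal value over the last $\ell$ signs. The difference of these two averages is a mean of $2^\ell$ independent centred variables. Its mean square is thus at most $\gamma^22^{-\ell}$. Now apply \eqref{eq:a} on $[0,t]$.

\medskip
\emph{Step 4: two laws on tables.} For $k=0,\dots,K$, we construct laws $P^k_+$ and $P^k_-$ on tables of depth $k$. Write the mean of $\val(F)$ under $P^k_\pm$ as $\mu_k\pm\Delta_k$. We shall ensure that
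\begin{equation}\label{eq:Delta}
|\Delta_k|\geq\gamma\kappa^{6k}.
\end{equation}
For $k=0$, let $P^0_\pm$ be the unit mass at the constant $\pm\gamma$.

Suppose that $P^k_\pm$ are constructed, with $k<K$. By \eqref{eq:par} and \eqref{eq:Delta}, $a_0:=|\Delta_k|/(2M)^2\geq\eps$. So Step 2 provides a good scale $a\geq a_0$ with $a\sqrt\tau=a\kappa^2\leq|\Delta_k|$. Define $P^{k+1}_\pm$ by the following three draws.
\begin{itemize}
\item[(1)] Draw the wave $\Sigma$, with frequencies of law $\nu_\pm$.
\item[(2)] Given the wave, draw independent labels $\sigma(x)\in\{\pm1\}$, $x\in\{\pm1\}^N$, with means $(a\sqrt\tau/\Delta_k)\Sigma(x)$.
\item[(3)] Given the labels, draw the subtables $F(x,\cdot)$ independently, with laws $P^k_{\sigma(x)}$.
\end{itemize}
Only the first draw differs between the two laws. Given the wave, the values $v(x)$ of the subtables are independent, with means $\mu_k+a\sqrt\tau\,\Sigma(x)$. By \eqref{eq:dpp}, \eqref{eq:noise} and \eqref{eq:gap},
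$$
2|\Delta_{k+1}|\geq\frac{c_1}{32M^2}\kappa^5|\Delta_k|-C\gamma N^{-1/4}\geq4\gamma\kappa^{6(k+1)}-C\gamma N^{-1/4}.
$$
In view of \eqref{eq:par}, this proves \eqref{eq:Delta} for $k+1$.

\medskip
\emph{Step 5: few entries do not distinguish the two laws.} Put $m:=\lfloor b\sqrt N\rfloor$. We claim that $P^k_+$ and $P^k_-$ have the same marginal on every set of fewer than $m^k$ entries.

For $k=0$ the set is empty. Assume the claim for $k$, and consider a set of fewer than $m^{k+1}$ entries of a table of depth $k+1$. Call $x$ \emph{heavy} if at least $m^k$ of these entries lie in $F(x,\cdot)$. There are fewer than $m$ heavy indices. For every other $x$, the law of the chosen entries of $F(x,\cdot)$ does not depend on $\sigma(x)$. Since the subtables are independent given the labels, it suffices to show that the heavy labels have the same joint law in both cases.

That law is determined by the means of $\prod_{x\in I}\sigma(x)$, where $I$ ranges over the sets of heavy indices. These means equal
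$$
(a\sqrt\tau/\Delta_k)^{|I|}\;\E_\pm\prod_{x\in I}\Sigma(x).
$$
Expand each sine into complex exponentials. The product becomes a fixed linear combination of terms
$$
\exp\Big({\rm i}\,l_0\phi+\frac{\rm i}{\sqrt N}\sum_{j=1}^Nl_j\theta_j\Big),\qquad l_j\in\mathbb Z,\quad |l_j|\leq|I|\leq b\sqrt N.
$$
The characteristic functions of $\nu_+$ and $\nu_-$ agree on $[-b,b]$. Hence each term has the same mean in both cases, and the claim follows.

\medskip
\emph{Step 6: from tables to Lipschitz endowments.} Put $w:=N^{-2}\sqrt\tau$. For a table $F$ of depth $K$, define
$$
\vartheta:=1\wedge\Big(\frac1w\min_{i\leq KN}|\beta^{(i)}|-1\Big)^+,\qquad \eta_F:=\vartheta\,F(X_1,\dots,X_{KN}),\qquad \xi_F:=\eta_F-z_0\cdot B_T.
$$
The function $\vartheta$ is $(2/w)$-Lipschitz on $\Omega$. It vanishes somewhere on every segment joining two paths with different sign vectors. Hence $\eta_F$ is Lipschitz with constant
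$$
2\gamma/w\leq8\,\eps^{1/2-1/4-1/200}\leq L-R,
$$
so that $\xi_F\in\Lip_L$. An evaluation of $\xi_F$ depends on at most one entry of $F$. The same is true of its restriction to any open ball of radius $w/4$.

Each $\beta^{(i)}$ is Gaussian with variance $\tau/N$, so $\p(\vartheta\neq1)\leq2KN^{-1/2}$. Since $G(0)=0$, the solution with terminal value $\eta_F$ is constant after time $K\tau$. By \eqref{eq:a},
$$
|\ecal_T(\eta_F)-\val(F)|\leq C\gamma\sqrt K\,N^{-1/4}.
$$
By \eqref{eq:par} and \eqref{eq:Delta}, the means of $\ecal_T(\eta_F)$ under $P^K_+$ and $P^K_-$ therefore differ by at least
\begin{equation}\label{eq:final}
\gamma\kappa^{6K}\geq\eps^{103/200}>4\eps.
\end{equation}

\medskip
\emph{Step 7: conclusion.} Take an algorithm that achieves accuracy $\eps$ with $n=n_L(\eps)$ evaluations. Run it independently on $\xi_F$ an odd number of times between $18S$ and $20S$, and take the median. By Hoeffding's inequality, the median is within $\eps$ of $U_0(\xi_F)$ except with probability at most $\eps$. Add $g(z_0)T$ and project onto $[-\gamma,\gamma]$. By \eqref{eq:reduce}, the result estimates $\ecal_T(\eta_F)$ with mean absolute error at most $2\eps$, for every $F$.

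For fixed seeds, this procedure is a decision tree that reads at most $20Sn$ entries of $F$. Each leaf corresponds to prescribed values on a fixed set of at most $20Sn$ entries. If $20Sn<m^K$, then by Step 5 the output has the same law under $P^K_+$ and $P^K_-$. The two means of $\ecal_T(\eta_F)$ would then differ by at most $4\eps$, contradicting \eqref{eq:final}. Thus $20Sn\geq m^K$. Since $m\geq\frac b2e^{S/16}$ and $K\geq1$,
$$
\ln n_L(\eps)\geq K\Big(\frac S{16}-\ln\frac2b\Big)-\ln(20S)\geq\frac{KS}{17}.
$$
This proves (ii).\qed

\subsection{Proof of Assertions (iii) and (iv) of Theorem \ref{thm:main}}

Suppose that $g$ is not differentiable at $z$, and that $R:=|z|<L$. Apply \eqref{eq:grad} to two distinct subgradients at $z$. This shows that $\rho_R$ is bounded away from zero, so $D_R(S)=\ln S+O(1)$. Assertion (iii) now follows from (i) and (ii).

Suppose next that $\nabla g$ is H\"older continuous with exponent $\alpha>0$ on $\{|z|\leq L+1\}$. Then $\rho_L(\delta)\leq C\delta^\alpha$ for $\delta\leq1$, so $s/D_L(s)$ is bounded on $[e,\infty)$. By (i), $\ln n_L(\eps)\leq CS$.

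Conversely, fix $R$ and suppose that $\ln n_L(\eps)=O(S)$ for some $L>R$. By (ii), $S/D_R(S)$ is bounded as $S\to\infty$. Hence there is $\alpha>0$ such that $\rho_R(\delta)\leq\delta^\alpha$ for all small $\delta$. By \eqref{eq:grad}, $\partial g$ is single-valued and H\"older continuous on $\{|z|\leq R\}$. This proves (iv).\qed

\end{document}
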